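\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\HH{{\mathfrak H}}
\def\e{\mathrm{e}}
\def\i{\mathrm{i}}
\def\SL{\operatorname{SL}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}

\title[Almost modular forms and lattice points]
{Holomorphic almost modular forms and primitive lattice points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marklof proved that the values of a holomorphic almost modular form near the
real axis, suitably scaled, have a limit distribution that is invariant under
rotations. We give a short elementary proof, which uses no ergodic theory,
spectral theory or covering groups, and no estimates in the cusps. The value
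distribution of a modular form is bounded below by a Riemann sum over primitive
lattice points. In the limit this bound has total mass one, so it is sharp.
We also give a short proof that Marklof's examples, among them
$\log\prod_{n=1}^\infty(1-\exp(2\pi\i n^2z))$, are almost modular.
\end{abstract}

\maketitle

\section{Introduction}

{\em Holomorphic almost modular forms} ({\sc hamf}s) were introduced by Marklof
\cite{hamf}, following his work on the sequence $n^2x$ modulo one
\cite{almost}. They are periodic holomorphic functions on the upper half plane
$\HH$ whose Fourier coefficients can be approximated in mean square by those of
modular forms of weight $\frac12$. With the notation $e(z)=\exp(2\pi\i z)$, a
typical one is
\begin{equation}\label{ex}
\xi(z)=\log\prod_{n=1}^\infty\big(1-e(n^2z)\big).
\end{equation}
The main result of \cite{hamf} says that, for any {\sc hamf} $\xi$ and for $x$
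uniform in $[0,1)$, the random variable $y^{1/4}\xi(x+\i y)$ converges in
distribution as $y\to0$, and that the limit is rotation-invariant.

The proof in \cite{hamf} lifts the approximating forms to the universal cover
of $\SL(2,\RR)$ and appeals to a general limit theorem
\cite[Th.~8.2]{almost}. That theorem depends on the equidistribution of closed
horocycles in quotients of the cover \cite[Th.~6.1]{almost}. Equidistribution
results of this kind are usually derived from the theory of Eisenstein series
\cite{Zagier81}, \cite{Sarnak81}, or from mixing of the geodesic flow
\cite{Eskin93}. The recent limit laws of Griffin, Marklof and Osman
\cite{Griffin26} for theta sums also use mixing.

Here we work in $\HH$ throughout and count lattice points. The closest earlier
argument is due to Verjovsky \cite{Verjovsky93}. He deduced the
equidistribution of closed horocycles for the full modular group from the
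density of coprime pairs, observed that this density matches the volume of the
quotient, and noted that his ideas should extend to congruence subgroups. We
borrow this idea, together with the unfolding familiar from the Rankin--Selberg
method \cite{Zagier81}. Two points make it yield a short proof of Marklof's
theorem. First, as in the portmanteau theorem, a lower bound is enough. Fatou's
lemma supplies one, and the cusps and the boundary of the fundamental domain
can then be ignored. Second, half-integral weight only attaches a sign, a
Jacobi symbol, to each lattice point. We show that both signs are equally
frequent by a crude form of the P\'olya--Vinogradov method
\cite[Chap.~23]{Davenport}. Related arithmetic arguments appear in the work of
Jurkat and Van Horne \cite{Jurkat81} on the modulus of theta sums, and of
Demirci Akarsu \cite{Demirci13} on rational points of metaplectic horocycles.

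The counting is done in Sect.~\ref{secMod}, and the limit theorem is deduced
from it in Sect.~\ref{secLimit}. Apart from basic analysis and elementary
number theory, the proof uses only the index of $\Gamma_1(N)$, the area of the
modular triangle and L\'evy's continuity theorem. Sect.~\ref{secAlmost} recalls
the definition of a {\sc hamf} and reproves the other theorem of \cite{hamf},
which provides examples such as (\ref{ex}).

\section{Holomorphic modular forms}\label{secMod}

For odd $q>0$, the Jacobi symbol $n\mapsto\big(\frac nq\big)$ is a Dirichlet
character modulo $q$, and it is principal only when $q$ is a square. For odd
$d<0$ we put $\big(\frac cd\big)=\big(\frac c{|d|}\big)$ if $c\geq0$, and
$\big(\frac cd\big)=-\big(\frac c{|d|}\big)$ if $c<0$.

Let $N$ be a positive multiple of $4$, and let $\Gamma=\Gamma_1(N)$ be the
group of matrices
$\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL(2,\ZZ)$
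with $a\equiv d\equiv1$ and $c\equiv0\bmod N$. It acts on $\HH$ by
$\gamma z=\frac{az+b}{cz+d}$. It does not contain $-1$, and its index in
$\SL(2,\ZZ)$ is $N^2\prod_{p|N}(1-p^{-2})$ \cite[Sect.~1.2]{Diamond05}.
The open triangle $\{z\in\HH:|\Re z|<\frac12,\ |z|>1\}$ has hyperbolic area
$\pi/3$. Let $D$ be the union of its images under a set of representatives for
$\pm\Gamma\backslash\SL(2,\ZZ)$. Then $D$ is open, the sets $\gamma D$
($\gamma\in\Gamma$) are pairwise disjoint, and
\begin{equation}\label{area}
V:=\int_D\frac{dx\,dy}{y^2}=\frac\pi6\,N^2\prod_{p|N}(1-p^{-2}).
\end{equation}

By a {\em modular form of weight $\frac12$ for $\Gamma$} we mean a function
$f$, holomorphic on $\HH$ and at the cusps, such that
\begin{equation}\label{holo}
f(\gamma z)=\Big(\frac cd\Big)(cz+d)^{1/2}f(z)\qquad(\gamma\in\Gamma),
\end{equation}
with the principal branch of the square root. In particular $f(z+1)=f(z)$.
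The classical example, for $N=4$, is $\theta(z)=\sum_{n\in\ZZ}e(n^2z)$; see
\cite{Shimura73}.

The factor in (\ref{holo}) depends only on the bottom row of $\gamma$. The
bottom rows with $c\neq0$ form the set
\begin{equation}
P=\{(c,d)\in\ZZ^2:\ c\neq0,\ \gcd(c,d)=1,\ (c,d)\equiv(0,1)\bmod N\}.
\end{equation}
We split it as $P=P_+\cup P_-$ according to the sign of $\big(\frac cd\big)$.

\begin{lem}\label{count}
Let $\Phi:\RR^2\to[0,\infty)$ be continuous on an open set
$U\subset\{(u,v):u\neq0\}$ and zero outside $U$. Then, for either sign,
\begin{equation}
\liminf_{R\to\infty}\frac1{R^2}\sum_{(c,d)\in P_\pm}
\Phi\Big(\frac cR,\frac dR\Big)\geq\frac1{2\pi V}\int_{\RR^2}\Phi\,du\,dv .
\end{equation}
\end{lem}

\begin{proof}
Approximating from below, we may assume that $\Phi$ is smooth with compact
support, contained in $[-A,A]^2$ say. Splitting $\Phi$ in two, we may also
assume that $u$ has constant sign on the support. Implied constants may depend
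on $\Phi$ and $N$. The indicator function of $P_\pm$ in $P$ is
$\frac12\big(1\pm\big(\frac cd\big)\big)$, so it suffices to show that
\begin{equation}\label{even}
\frac1{R^2}\sum_{(c,d)\in P}\Phi\Big(\frac cR,\frac dR\Big)
\to\frac1{\pi V}\int\Phi
\end{equation}
and
\begin{equation}\label{odd}
\frac1{R^2}\sum_{(c,d)\in P}\Big(\frac cd\Big)
\Phi\Big(\frac cR,\frac dR\Big)\to0 .
\end{equation}

For (\ref{even}), detect coprimality by the M\"obius sum
$\sum_{k|\gcd(c,d)}\mu(k)$. Only $k$ prime to $N$ occur. For such $k$, the
pairs $(c,d)\equiv(0,1)\bmod N$ divisible by $k$ form a coset of $kN\ZZ^2$.
The sum of $R^{-2}\Phi(c/R,d/R)$ over this coset is a Riemann sum tending to
$(kN)^{-2}\int\Phi$. It is $O(k^{-2})$ uniformly in $R$, since $[-AR,AR]^2$
contains at most $8(AR/k)^2$ nonzero points of $k\ZZ^2$. Dominated convergence
now gives (\ref{even}), because by (\ref{area})
\begin{equation}
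\sum_{\gcd(k,N)=1}\frac{\mu(k)}{(kN)^2}
=\frac6{\pi^2N^2}\prod_{p|N}(1-p^{-2})^{-1}=\frac1{\pi V}.
\end{equation}

For (\ref{odd}), fix $d\equiv1\bmod N$ with $q:=|d|\leq AR$, and put $c=Nn$ and
$\psi(u)=\Phi(Nu,d/R)$. Up to sign, the sum over $c$ is
\begin{equation}\label{poisson}
S_d:=\sum_{n\in\ZZ}\Big(\frac nq\Big)\psi\Big(\frac nR\Big)
=R\sum_{k\in\ZZ}\tau_k\,\widehat\psi\Big(\frac{kR}q\Big),
\qquad
\tau_k:=\frac1q\sum_{n\bmod q}\Big(\frac nq\Big)e\Big(\frac{kn}q\Big),
\end{equation}
by Poisson summation. Suppose $q$ is not a square, so that $\tau_0=0$, and let
$k\neq0$. We have $|\tau_{jk}|=|\tau_k|$ for each of the $\varphi(q)$
invertible residues $j$, and multiplication by $k$ is at most $|k|$-to-one
modulo $q$. Hence, by Parseval's identity,
\begin{equation}
\varphi(q)\,|\tau_k|^2\leq|k|\sum_{j\bmod q}|\tau_j|^2\leq|k| .
\end{equation}
As $R/q\geq1/A$, two integrations by parts give $\widehat\psi(kR/q)=O(k^{-2})$,
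uniformly in $d$ and $R$. Thus $S_d=O(R\,\varphi(q)^{-1/2})$. For the
$O(\sqrt R)$ squares $q$ we use the trivial bound $S_d=O(R)$. Since
$\varphi(q)\to\infty$ as $q\to\infty$, we obtain $\sum_d|S_d|=o(R^2)$, which
proves (\ref{odd}).
\end{proof}

\section{Holomorphic almost modular forms}\label{secAlmost}

\begin{defn}[\cite{hamf}]\label{def}
A holomorphic function $\xi(z)=\sum_{m\geq0}\widehat\xi_m\,e(mz)$ on $\HH$ is
a {\sc hamf} {\em of weight $\frac12$} if, given $\epsilon>0$, one can find a
modular form $f_\epsilon(z)=\sum_{m\geq0}\widehat f_{\epsilon,m}\,e(mz)$ of
weight $\frac12$ for some $\Gamma_1(N)$, where $N$ may depend on $\epsilon$,
with
\begin{equation}\label{approx}
\limsup_{M\to\infty}\frac1{\sqrt M}\sum_{m=0}^M
\big|\widehat\xi_m-\widehat f_{\epsilon,m}\big|^2<\epsilon^2 .
\end{equation}
\end{defn}

The next theorem is not needed in Sect.~\ref{secLimit}. We keep Marklof's
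approximants, and replace his estimate of a fourfold sum by the triangle
inequality.

\begin{thm}[{\cite[Th.~2]{hamf}}]\label{examples}
Let $h(z)=\sum_{k\geq1}\widehat h_k\,e(kz)$, where
$|\widehat h_k|\leq Ck^{-\beta}$ for some $C>0$ and $\beta>\frac14$. Then
$\xi(z)=\sum_{n\geq1}h(n^2z)$ is a {\sc hamf} of weight $\frac12$.
\end{thm}

\begin{proof}
For $\gamma\in\Gamma_1(4k)$ we have $k\cdot\gamma z=\gamma'(kz)$, where
$\gamma'=\left(\begin{smallmatrix}a&kb\\c/k&d\end{smallmatrix}\right)
\in\Gamma_1(4)$, and $\big(\frac kd\big)=1$ by quadratic reciprocity. So
$\theta(kz)$ satisfies (\ref{holo}) on $\Gamma_1(4k)$. The rational
substitution $z\mapsto kz$ preserves holomorphy at the cusps. Therefore
$f(z)=\frac12\sum_{k\leq K}\widehat h_k\,\theta(kz)$ is a modular form for
$\Gamma_1(4\cdot K!)$.

The series $\xi(z)=\sum_{k,n\geq1}\widehat h_k\,e(kn^2z)$ converges absolutely
and locally uniformly. Write $m\geq1$ as $rj^2$ with $r$ squarefree. Then $m/k$
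is the square of an integer exactly when $k=rl^2$ with $l|j$, and so
\begin{equation}
\widehat\xi_{rj^2}-\widehat f_{rj^2}
=\sum_{l:\ rl^2>K}\widehat h_{rl^2}\,\mathbf 1_{l|j}.
\end{equation}
For fixed $r$, regard both sides as vectors indexed by $1\leq j\leq\sqrt{M/r}$.
The vector $\mathbf 1_{l|j}$ has Euclidean norm at most $(M/r)^{1/4}l^{-1/2}$.
Applying the triangle inequality, squaring and summing over $r$, we get for
every $M$
\begin{equation}
\frac1{\sqrt M}\sum_{m=1}^M\big|\widehat\xi_m-\widehat f_m\big|^2
\leq C^2\sum_{r=1}^\infty r^{-\frac12-2\beta}
\bigg(\sum_{l:\ rl^2>K}l^{-\frac12-2\beta}\bigg)^2 .
\end{equation}
As $\frac12+2\beta>1$, the right side tends to zero as $K\to\infty$, by
dominated convergence. The term $m=0$ does not affect (\ref{approx}).
\end{proof}

The function (\ref{ex}) is the case $\widehat h_k=-1/k$.

\section{The limit theorem}\label{secLimit}

\begin{thm}[{\cite[Th.~3]{hamf}}]\label{limit}
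For every {\sc hamf} $\xi$ of weight $\frac12$ there is a probability measure
$\nu_\xi$ on $\CC$, invariant under all rotations about $0$, such that
\begin{equation}
\lim_{y\to0}\int_0^1g\big(y^{1/4}\xi(x+\i y)\big)\,dx=\int_\CC g\,d\nu_\xi
\end{equation}
whenever $g:\CC\to\CC$ is bounded and continuous.
\end{thm}

The proof rests on two lemmas. The first settles the case of a modular form,
rotational invariance included. The second controls the error of approximation.

\begin{lem}\label{modular}
Let $f$ be a modular form of weight $\frac12$ for $\Gamma_1(N)$. Let $\nu_f$ be
the distribution of
\begin{equation}
\e^{\i\omega}\,Y^{1/4}f(X+\i Y)
\end{equation}
when $(X+\i Y,\omega)\in D\times[0,2\pi)$ is chosen according to the
probability measure $(2\pi V)^{-1}Y^{-2}\,dX\,dY\,d\omega$. Then, for bounded
continuous $g$,
\begin{equation}
I_y(g):=\int_0^1g\big(y^{1/4}f(x+\i y)\big)\,dx\to\int_\CC g\,d\nu_f
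\qquad(y\to0).
\end{equation}
\end{lem}

\begin{proof}
By linearity we may assume $0\leq g\leq1$. It is enough to prove
\begin{equation}\label{lower}
\liminf_{y\to0}I_y(g)\geq\int_\CC g\,d\nu_f ,
\end{equation}
since (\ref{lower}) for $1-g$ is the matching upper bound for $g$.

For real $u,v,t$ with $u\neq0$, put
\begin{equation}\label{coord}
\lambda=-\frac1{u(t+\i)},\qquad w=\frac{\lambda-v}u,
\qquad\text{so that}\quad\Im w=|\lambda|^2 .
\end{equation}
Define $\Phi_\pm(u,v,t)=g\big(\pm\lambda^{1/2}f(w)\big)$ if $u\neq0$ and
$w\in D$, and $\Phi_\pm(u,v,t)=0$ otherwise.

For each $(c,d)\in P$ choose one $\gamma\in\Gamma$ with this bottom row, and
take $(u,v)=(c\sqrt y,d\sqrt y)$ in (\ref{coord}). Then $cw+d=\lambda/\sqrt y$
and
\begin{equation}
\gamma w=\frac ac-\frac1{c(cw+d)}=x+\i y,\qquad\text{where } x=\frac ac+yt .
\end{equation}
So (\ref{holo}) becomes
\begin{equation}
y^{1/4}f(x+\i y)=\Big(\frac cd\Big)\lambda^{1/2}f(w).
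\end{equation}
The sets $\gamma D+n$, for $(c,d)\in P$ and $n\in\ZZ$, are images of $D$ under
distinct elements of $\Gamma$, and hence are disjoint. As $f$ is periodic and
$g\geq0$, this gives
\begin{equation}
\begin{split}
I_y(g)&\geq\sum_{(c,d)\in P}\ \int_{\{x\in\RR:\ x+\i y\in\gamma D\}}
g\big(y^{1/4}f(x+\i y)\big)\,dx\\
&=\sum_\pm\int_\RR y\sum_{(c,d)\in P_\pm}
\Phi_\pm\big(c\sqrt y,d\sqrt y,t\big)\,dt .
\end{split}
\end{equation}
For fixed $t$, Lemma \ref{count} applies to the inner sum, with $R=y^{-1/2}$
and the open set $U=\{(u,v):u\neq0,\ w\in D\}$. By Fatou's lemma,
\begin{equation}\label{fatou}
\liminf_{y\to0}I_y(g)\geq\frac1{2\pi V}\sum_\pm\int_{\RR^3}
\Phi_\pm\,du\,dv\,dt .
\end{equation}

To evaluate the right side, write $w=X+\i Y$ and
$\lambda=Y^{1/2}\e^{\i\alpha}$ with $0<|\alpha|<\pi$. The map
$(u,t)\mapsto-1/\lambda=ut+\i u$ is a bijection from $\{u\neq0\}$ onto
$\CC\setminus\RR$ with Jacobian $|u|$. For fixed $(u,t)$, the map $v\mapsto X$
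is affine with slope $-1/u$. Thus $(u,v,t)\mapsto(X,-1/\lambda)$ preserves
Lebesgue measure. Passing to polar coordinates for $-1/\lambda$, whose modulus
is $Y^{-1/2}$, we find $du\,dv\,dt=\frac12Y^{-2}\,dX\,dY\,d\alpha$. The right
side of (\ref{fatou}) is therefore
\begin{equation}
\frac1{2\pi V}\int_D\ \sum_\pm\int_{-\pi}^\pi
g\big(\pm\e^{\i\alpha/2}\,Y^{1/4}f(X+\i Y)\big)\,
\frac{d\alpha}2\ \frac{dX\,dY}{Y^2}.
\end{equation}
The two half circles $\pm\e^{\i\alpha/2}$ make up the unit circle, with arc
length $d\alpha/2$. So this equals $\int g\,d\nu_f$, and (\ref{lower}) follows.
\end{proof}

What remains is a standard approximation argument, cf.~\cite{Bleher92},
\cite[Sect.~8]{almost} and \cite[Sect.~4]{hamf}. We phrase it in terms of
characteristic functions.

\begin{lem}\label{mean}
For $\xi$ and $f_\epsilon$ as in Definition \ref{def},
\begin{equation}\label{L2}
\limsup_{y\to0}\ y^{1/2}\int_0^1\big|\xi(x+\i y)-f_\epsilon(x+\i y)\big|^2dx
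\leq\frac{\epsilon^2}4 .
\end{equation}
\end{lem}

\begin{proof}
Put $B(s)=\sum_{0\leq m\leq s}|\widehat\xi_m-\widehat f_{\epsilon,m}|^2$.
By (\ref{approx}) there is a constant $B_0$ with
$B(s)\leq\epsilon^2\sqrt s+B_0$ for all $s\geq0$. By Parseval's identity, the
integral in (\ref{L2}) equals
\[
\sum_{m=0}^\infty\big|\widehat\xi_m-\widehat f_{\epsilon,m}\big|^2
\e^{-4\pi my}
=\int_0^\infty B\Big(\frac s{4\pi y}\Big)\e^{-s}\,ds
\leq\frac{\epsilon^2}{4\sqrt y}+B_0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
Let
\begin{equation}
\Psi_y(\eta)=\int_0^1
\exp\Big(\i\Re\big(\overline\eta\,y^{1/4}\xi(x+\i y)\big)\Big)\,dx
\qquad(\eta\in\CC)
\end{equation}
be the characteristic function of $y^{1/4}\xi(x+\i y)$, and let $\chi_\epsilon$
be that of $\nu_{f_\epsilon}$. The function $\chi_\epsilon$ is continuous. It
depends only on $|\eta|$, because $\nu_{f_\epsilon}$ is rotation-invariant by
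construction. Lemmas \ref{modular} and \ref{mean}, with the bound
$|\e^{\i s}-\e^{\i s'}|\leq|s-s'|$ and the Cauchy--Schwarz inequality, give
\begin{equation}
\limsup_{y\to0}\big|\Psi_y(\eta)-\chi_\epsilon(\eta)\big|
\leq\tfrac12\,\epsilon\,|\eta| .
\end{equation}
Any two limit points of $\Psi_y(\eta)$ thus differ by at most $\epsilon|\eta|$,
for every $\epsilon>0$. Hence $\Psi(\eta)=\lim_{y\to0}\Psi_y(\eta)$ exists, and
$|\Psi(\eta)-\chi_\epsilon(\eta)|\leq\frac12\epsilon|\eta|$. So $\Psi$, too, is
continuous and depends only on $|\eta|$.

L\'evy's continuity theorem states that if the characteristic functions of a
sequence of probability measures on $\RR^2$ converge pointwise to a function
continuous at $0$, then the measures converge weakly to a probability measure
with that characteristic function. Applied along any sequence $y\to0$, it gives
convergence to the measure $\nu_\xi$ with characteristic function $\Psi$. This
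measure is rotation-invariant because $\Psi$ is.
\end{proof}

\end{document}
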